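\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=29mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dom}{dom}
\title{Nearly Equitable Colourings with\\ Monochromatic Components of Order at Most Two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
Mamleev and Shapko proved that every cubic graph has a 2-quasi-bisection. We extend their theorem to any number of colours. Every graph with $n$ vertices and maximum degree at most $2k-1$ has a $k$-colouring in which each monochromatic component has at most two vertices and each colour class has at least $\lfloor (n+1)/k\rfloor-1$ vertices. Both the degree bound and the bound on the class sizes are sharp for every $k\geq2$. When $k$ is a prime power, the class sizes can also be made to differ by at most $2+\log_2(k-1)$. The proof is topological. We reduce the complex of partial colourings to one in which an $i$-dimensional cell leaves at most $2i$ vertices unaccounted for, and then apply a degree argument. We also show that the theorem has no analogue for large monochromatic degree $t$: there are arbitrarily large $(2t+1)$-regular graphs in which every two-colouring of monochromatic degree at most $t$ has linear imbalance.
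\end{abstract}

\section{Introduction}
Graphs in this paper are finite and simple, and $[k]=\{1,\ldots,k\}$. A vertex of a set $S\subseteq V(G)$ is a \emph{defect} of $S$ if it has at least two neighbours in $S$. A set without defects is \emph{admissible}, and a $k$-colouring is admissible if all its classes are. Equivalently, its monochromatic components have order at most two. A 2-quasi-bisection is an admissible two-colouring whose class sizes differ by at most two.

Lov\'asz \cite{Lov} proved that a graph of maximum degree less than $k(t+1)$ has a $k$-colouring in which every class induces a subgraph of maximum degree at most $t$. The complete graph on $k(t+1)+1$ vertices shows that the degree bound cannot be raised. For $t=0$, Hajnal and Szemer\'edi \cite{HS} showed that the colouring can be made equitable, meaning that the class sizes differ by at most one. For $t=1$, equitable colourings were obtained in \cite{FKL} when the maximum degree is at most $k$.

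The full degree range for $t=1$ and $k=2$ is the setting of the conjecture of Ban and Linial \cite{BL} and of Esperet, Mazzuoccolo and Tarsi \cite{EMT} that cubic graphs have 2-quasi-bisections. Mamleev and Shapko \cite{MS} proved it for all subcubic graphs of even order. Hao, Luo and M\'a\v{c}ajov\'a \cite{HLM} independently found a shorter proof that also covers odd order. Subsequent papers determine which connected cubic graphs have an exact admissible bisection \cite{Fri,Cub}, and obtain exact bisections under a weaker local condition \cite{IMS}. These results all concern two colours. We treat the full degree range for $t=1$ and every $k$.

\begin{theorem}[Main theorem]\label{thm:main}
Let $k\geq2$, and let $G$ be a graph with $n$ vertices and maximum degree at most $2k-1$. Then $G$ has an admissible $k$-colouring whose class sizes $n_1\geq\cdots\geq n_k$ satisfy
\begin{equation}\label{eq:main}
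 n_i\geq\frac{n-2(i-1)}{k}\qquad(1\leq i\leq k).
\end{equation}
In particular, $n_k\geq\lfloor(n+1)/k\rfloor-1$. For every $k$ there are infinitely many graphs for which this bound on $n_k$ is best possible.
\end{theorem}

For $k=2$, inequality \eqref{eq:main} says that every subcubic graph has a 2-quasi-bisection. With the factor $2$ replaced by $1$, it would be the definition of an equitable colouring. After rounding up, the right-hand sides of \eqref{eq:main} have sum at least $n-\lfloor k/2\rfloor$, so $n_1-n_k\leq\lfloor k/2\rfloor+2$. For prime powers we obtain better control of the largest class.

\begin{theorem}\label{thm:prime}
If $k$ is a prime power, then every graph with $n$ vertices and maximum degree at most $2k-1$ has an admissible $k$-colouring with
\[
 n_k\geq\lfloor(n+1)/k\rfloor-1\quad\text{and}\quad n_1-n_k\leq 2+\log_2(k-1).
\]
\end{theorem}

One might hope that Lov\'asz's colouring can be balanced up to a constant for every $t$. This is false already for two colours.

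\begin{theorem}\label{thm:large}
There is a constant $t_0$ with the following property. For every $t\geq t_0$ there are connected $(2t+1)$-regular graphs of arbitrarily large order $n$ in which every two-colouring of monochromatic degree at most $t$ has class sizes differing by at least $n/(25t^2)$.
\end{theorem}

Regular graphs in which no bisection gives every vertex at least half of its neighbours in the other class were constructed in \cite[Theorem 2]{SYI}. Those graphs have order linear in the degree, whereas in Theorem~\ref{thm:large} the degree is fixed.

We do not prove that $n_1-n_k\leq2$ can always be achieved for $k\geq3$, which would be optimal. The constant $t_0$ is large, and the range $2\leq t<t_0$ remains open.

Here is an outline. We attach to each partial colouring a vector of guaranteed class sizes, which cannot decrease when defects are repaired. The partial colourings form a cubical complex. After cancelling cells along repairs, every surviving cell of dimension $i$ guarantees at least $n-2i$ vertices in total, and so guarantees $(n-2i)/k$ vertices to some colour. We label the cell with such a colour. Given $j$ large disjoint admissible sets, we assign $j+1$ colours to them in all injective ways. This produces a cycle on which the labelling has degree $\pm j!$. A chain bounded by this cycle contains a flag with $j+1$ different labels, and that flag yields $j+1$ large sets. Theorem~\ref{thm:large} is proved independently in Section~\ref{sec:large}.

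\section{Partial colourings and defect repair}\label{sec:repair}
Until Section~\ref{sec:large}, the graph $G$ is as in Theorem~\ref{thm:main}. A \emph{deletion sequence} for $S\subseteq V(G)$ removes vertices from $S$ one at a time, each being a defect of the current set. Let $\rho(S)$ be the greatest length of such a sequence, and put
\[
 \psi(S)=\abs S-\rho(S).
\]
A longest sequence leaves an admissible subset of size $\psi(S)$. Moreover, $\psi(S)=\abs S$ exactly when $S$ is admissible, and $\psi(S)=0$ only when $S$ is empty. The function $\psi$ plays the role of the repair chains in \cite{MS} and of the edge-deletion bound in \cite[Lemma 3.1]{HLM}.

\begin{lemma}\label{lem:rho}
If $X$ is disjoint from $S$ and every vertex of $X$ has at most one neighbour in $S$, then
\[
 \rho(S\cup X)\leq\rho(S)+\abs X+\max\{\abs X-2,0\}.
\]
\end{lemma}
\begin{proof}
Take a deletion sequence for $S\cup X$. Discard each term in $X$ and charge it to itself. Also discard each term in $S$ that still has a neighbour in $X$ when it is deleted, and charge it to such a neighbour. The remaining terms form a deletion sequence for $S$.

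A vertex $x\in X$ receives at most two charges. If it receives two, then its neighbour in $S$ was deleted before it. So two neighbours of $x$ in $X$ were present when $x$ was deleted. This can happen for at most $\max\{\abs X-2,0\}$ vertices $x$.
\end{proof}

A \emph{partial colouring} is a set $\pi\subseteq V(G)\times[k]$ containing at most one pair $(v,c)$ for each vertex $v$. Its classes $\pi_1,\ldots,\pi_k$ need not be admissible. For $a=(v,c)$, let $d_\pi(a)$ be the number of neighbours of $v$ in $\pi_c$. Put
\[
 \rho(\pi)=\sum_c\rho(\pi_c),\qquad
 \Psi(\pi)=\bigl(\psi(\pi_c)\bigr)_{c\in[k]},\qquad
 M(\pi)=2\sum_c\abs{E(G[\pi_c])}-3\abs\pi.
\]
Vectors are compared coordinatewise, and $\abs x$ is the sum of the coordinates of a vector $x$. A \emph{repair} of $\pi$ is one of two operations. An \emph{insertion} adds a pair $a=(v,c)$ with $v$ uncoloured and $d_\pi(a)\leq1$. A \emph{deletion} removes a pair $a\in\pi$ with $d_\pi(a)\geq2$.

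\begin{lemma}\label{lem:repair}
A repair strictly decreases $M$ and decreases no coordinate of $\Psi$. For every partial colouring $\pi$, there is an admissible $k$-colouring of $G$ whose vector of class sizes is at least $\Psi(\pi)$.
\end{lemma}
\begin{proof}
An insertion changes $M$ by at most $2-3$, and a deletion by at most $-4+3$. By Lemma~\ref{lem:rho}, an insertion raises $\rho$ of the affected class by at most one. A deletion lowers it by at least one, by the definition of $\rho$. This proves the first assertion.

Now apply repairs until none is available. The result has no defects. It also has no uncoloured vertex, since a vertex of degree at most $2k-1$ has at most one neighbour in some class.
\end{proof}

\section{Homology and forbidden sets}\label{sec:forbidden}
Homology is taken over a field $\F$. We grade the augmented chain complex of a simplicial complex by the cardinality of faces. Thus \emph{homology in size $p$} means reduced homology in dimension $p-1$, and the complex $\{\varnothing\}$ has homology in size zero. By the K\"unneth formula, sizes add under joins.

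Let a finite set $E$ be partitioned into blocks. A \emph{transversal} is a subset with at most one element in each block. For a family $\cF$ of transversals, let $K(E,\cF)$ consist of the transversals containing no member of $\cF$. The next lemma adapts Meshulam's deletion argument \cite{Mes} to this setting.

\begin{lemma}\label{lem:forbidden}
Suppose that $K(E,\cF)$ has nonzero homology in size $p$. Then there are $F_1,\ldots,F_r\in\cF$, with $r\geq0$, whose union $X$ is a transversal, and a set $\cB$ of blocks disjoint from $X$, such that:
\begin{enumerate}
\item[(i)] each set $Y_i=F_i\setminus(F_1\cup\cdots\cup F_{i-1})$ and each block in $\cB$ has at least two elements;
\item[(ii)] $p=\sum_i(\abs{Y_i}-1)+\abs{\cB}$;
\item[(iii)] if a block is disjoint from $X$ and is not in $\cB$, then for each of its elements $a$ some $F\in\cF$ satisfies $F\setminus X=\{a\}$.
\end{enumerate}
\end{lemma}
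\begin{proof}
We use induction on $\abs{\cF}$. The hypothesis implies $\varnothing\notin\cF$. Suppose first that all members of $\cF$ are singletons. Take $r=0$, and let $\cB$ be the set of blocks containing an element that is not forbidden. The complex is a join of $\abs{\cB}$ nonempty discrete sets. Its homology lies in size $\abs{\cB}$, and vanishes if one of those sets is a single point. So (i)--(iii) hold.

Otherwise choose $F\in\cF$ with $\abs F\geq2$. Let $E'$ be the union of the blocks disjoint from $F$, and let
\[
 \cF'=\{F'\setminus F: F'\in\cF\setminus\{F\},\ F'\cup F\text{ is a transversal}\}.
\]
The faces of $K(E,\cF\setminus\{F\})$ that are not in $K(E,\cF)$ are the sets $F\cup T$ with $T\in K(E',\cF')$. By the long exact sequence of this pair, either $K(E,\cF\setminus\{F\})$ has homology in size $p$, or $K(E',\cF')$ has homology in size $p+1-\abs F$. In the first case, the sets given by induction also work for $\cF$. In the second, apply induction to $\cF'$, replace each chosen $F'\setminus F$ by $F'$, and put $F$ at the front of the list.
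\end{proof}

\section{The complex of partial colourings}\label{sec:cubes}
For partial colourings $\alpha\subseteq\beta$, the \emph{cube} $[\alpha,\beta]$ has as vertices the partial colourings between $\alpha$ and $\beta$. Its \emph{directions} are the elements of $\beta\setminus\alpha$. These cubes form a cubical complex $\cX$. It is the product of $n$ stars $K_{1,k}$, one for each vertex of $G$, so it is contractible. For a cube $Q$, define
\[
 \mu(Q)_c=\min_{\pi\in Q}\psi(\pi_c)\qquad(c\in[k]).
\]
Passing to a face cannot decrease $\mu$.

Call a direction $a$ of $[\alpha,\beta]$ \emph{rising} if $d_\beta(a)\leq1$, and \emph{falling} if $d_\alpha(a)\geq2$. A \emph{reduction} replaces the cube by its facet $[\alpha,\beta\setminus\{a\}]$ in the first case, and by $[\alpha\cup\{a\},\beta]$ in the second. Every discarded vertex is obtained from a retained vertex by a repair. By Lemma~\ref{lem:repair}, a reduction therefore preserves both $\mu$ and the maximum of $M$.

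A cube with no rising or falling direction is a \emph{core}. A rising or falling direction keeps that property in every face of which it is a direction. Hence reductions commute, and every cube reduces to a unique core. The cubes reducing to a given core form its \emph{stratum}, on which $\mu$ is constant. The \emph{rank} of $Q$ is the pair consisting of $\max_QM$ and the dimension of its core. Ranks are ordered lexicographically.

\begin{lemma}\label{lem:rank}
Let $Q$ have core $C$, and let $Q'$ be a face of $Q$. If $Q'\supseteq C$, then $Q'$ has core $C$. Otherwise $Q'$ has smaller rank than $Q$.
\end{lemma}
\begin{proof}
Every vertex of $Q$ outside $C$ is reached from $C$ by at least one repair. So if $Q'\cap C=\varnothing$, then $\max_{Q'}M<\max_QM$. Suppose that $Q'$ meets $C$. Intersect $Q'$ with the cubes in a sequence of reductions from $Q$ to $C$. Each step either leaves the intersection unchanged or is a reduction of it. Thus $Q'$ reduces to $Q'\cap C$, which is either $C$ or a proper face of $C$.
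\end{proof}

It follows that the cubes of one stratum span a chain complex, obtained by keeping only the boundary terms in that stratum. We call its homology the homology of the stratum. The following estimate is the central step. The descent arguments in \cite{HLM,IMS} can be regarded as one-dimensional forms of it.

\begin{theorem}[Two vertices per dimension]\label{thm:stratum}
If the stratum of a core $C$ has nonzero homology in dimension $i$, then $\abs{\mu(C)}\geq n-2i$.
\end{theorem}
\begin{proof}
Write $C=[\alpha,\beta]$ and $w=\abs{\beta\setminus\alpha}$, and let $U$ be the set of vertices not coloured by $\beta$. No direction of $C$ is falling. Thus Lemma~\ref{lem:rho} gives $\psi(\pi_c)\geq\psi(\alpha_c)-\abs{\beta_c\setminus\alpha_c}$ for every $\pi\in C$ and every $c$. Since $n=\abs\alpha+w+\abs U$, we obtain
\begin{equation}\label{eq:core}
 n-\abs{\mu(C)}\leq 2w+\rho(\alpha)+\abs U.
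\end{equation}

Let $\cR$ consist of the subsets of $\alpha$ that can be removed from $\alpha$ by successive deletions. Let $\cT$ consist of the sets that can be added to $\beta$ by successive insertions. Both families are closed under taking subsets. Reversing the reductions shows that the stratum consists exactly of the cubes
\[
 [\alpha\setminus R,\ \beta\cup T]\qquad(R\in\cR,\ T\in\cT).
\]
The facets of such a cube that contain $C$ are obtained by omitting one element of $R$ or $T$. With suitable orientations, the chain complex of the stratum is therefore that of the join $\cR*\cT$, a face of size $p$ having dimension $w+p$. Consequently $i=w+p+q$, where $\cR$ has homology in size $p$ and $\cT$ has homology in size $q$. By \eqref{eq:core}, it suffices to prove $\rho(\alpha)\leq2p$ and $\abs U\leq2q$.

Apply Lemma~\ref{lem:forbidden} to $\cR$, with ground set $\alpha$, singleton blocks, and $\cF$ the family of minimal non-faces. By (i), the set $\cB$ is empty. If $a\in F\in\cF$, then
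\begin{equation}\label{eq:Rnonface}
 d_{\alpha\setminus F}(a)\leq1,
\end{equation}
since otherwise we could delete $F\setminus\{a\}$ and then $a$. By (iii) and \eqref{eq:Rnonface}, the partial colouring $\alpha\setminus X$ has no defects, so $\rho(\alpha\setminus X)=0$. Restore $Y_r,Y_{r-1},\ldots,Y_1$ in this order. By \eqref{eq:Rnonface}, each element of $Y_h$ has at most one neighbour of its colour among the elements present before $Y_h$ is restored. Lemma~\ref{lem:rho}, applied in each colour, shows that this step raises $\rho$ by at most $2\abs{Y_h}-2$. Now (ii) gives $\rho(\alpha)\leq2p$.

Next apply Lemma~\ref{lem:forbidden} to $\cT$, with blocks $\{v\}\times[k]$ for $v\in U$, and with $\cF$ the family of minimal transversals outside $\cT$. If $a\in F\in\cF$, then $d_{\beta\cup F}(a)\geq2$, since otherwise $a$ could be inserted last. Let $v\in U$ be a vertex whose block misses the resulting set $X$. As $\beta\cup X$ is a partial colouring, some pair $a=(v,c)$ has $d_{\beta\cup X}(a)\leq1$. No $F\in\cF$ can then satisfy $F\setminus X=\{a\}$. By (iii), the block of $v$ belongs to $\cB$. Hence $\abs U=\sum_h\abs{Y_h}+\abs{\cB}\leq2q$, by (i) and (ii).
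\end{proof}

\section{Cancellation and labelled flags}\label{sec:flags}
A \emph{weighted complex} is an augmented chain complex $\cdots\to D_1\to D_0\to\F$ with a specified basis of each $D_i$. Each basis element $g$, called a generator, has a weight $\mu(g)\in\Z^k$. We require $\mu(h)\geq\mu(g)$ whenever a generator $h$ occurs in $\partial g$. A chain map is \emph{monotone} if it preserves the augmentation and the image of each generator $g$ involves only generators of weight at least $\mu(g)$. The cellular chain complex $C_*(\cX)$ is a weighted complex. We simplify it by the standard cancellation of algebraic Morse theory \cite{Sko}.

\begin{lemma}\label{lem:cancel}
There are a weighted complex $D$ and a monotone chain map $\varphi:C_*(\cX)\to D$ inducing an isomorphism on homology, with the following properties. The generators of $D$ are some of the cubes, with their original dimensions and weights. Every generator $g$ of dimension $i$ satisfies $\abs{\mu(g)}\geq n-2i$.
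\end{lemma}
\begin{proof}
We maintain the property, supplied by Lemma~\ref{lem:rank}, that every term of $\partial g$ lies in the stratum of $g$ or has smaller rank. Suppose that $h$ occurs in $\partial g$ and lies in the same stratum. Take the quotient by the acyclic subcomplex spanned by $g$ and $\partial g$. The generators other than $g,h$ form a basis of the quotient. The quotient map sends $g$ to zero and $h$ to a combination of the other terms of $\partial g$.

Those terms have weight at least $\mu(g)=\mu(h)$. Each lies in the stratum of $h$ or has smaller rank. Thus the quotient is weighted, the quotient map is monotone, and the maintained property still holds. The complex of this stratum has been divided by an acyclic subcomplex, and the complexes of the other strata are unchanged.

Repeat until the differential within each stratum is zero. A surviving generator of dimension $i$ then witnesses nonzero homology of its stratum in that dimension, and Theorem~\ref{thm:stratum} applies.
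\end{proof}

A \emph{flag} in a weighted complex is a sequence of generators $g_0,\ldots,g_j$, where $g_i$ has dimension $i$ and $g_{i-1}$ occurs in $\partial g_i$. Along a flag,
\begin{equation}\label{eq:flag}
 \mu(g_0)\geq\mu(g_1)\geq\cdots\geq\mu(g_j).
\end{equation}
Let $\Lambda$ be the exterior algebra on $e_1,\ldots,e_k$, with the derivation given by $\partial e_c=1$. This is the augmented chain complex of the simplex on $[k]$. Given a label $\ell(g)\in[k]$ for every generator, define a linear map $f$ into $\Lambda$ as follows. It is the identity on $\F$, and on generators it is given recursively by
\begin{equation}\label{eq:f}
 f(g)=e_{\ell(g)}\wedge f(\partial g).
\end{equation}
For $g$ of dimension zero, $\partial g$ denotes its augmentation. The next statement is an algebraic form of Sperner's lemma.

\begin{lemma}\label{lem:sperner}
The map $f$ commutes with $\partial$. If it is nonzero in dimension $j$, then some flag $g_0,\ldots,g_j$ has pairwise distinct labels.
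\end{lemma}
\begin{proof}
Inductively $\partial f(\partial g)=0$, so \eqref{eq:f} gives $\partial f(g)=f(\partial g)$. Expanding the recursion writes $f(g_j)$ as a combination of the products $e_{\ell(g_j)}\wedge\cdots\wedge e_{\ell(g_0)}$ over flags ending at $g_j$. A product with a repeated label is zero.
\end{proof}

\section{Proof of the main theorem}\label{sec:mainproof}
Take $\F=\mathbb{Q}$ and put $\theta_i=(n-2i)/k$. We prove, for $j=1,\ldots,k$, that there are disjoint admissible sets $V_1,\ldots,V_j$ with
\begin{equation}\label{eq:induction}
 \abs{V_a}\geq\theta_{a-1}\qquad(a\in[j]).
\end{equation}
For $j=k$, Lemma~\ref{lem:repair} then gives \eqref{eq:main}. For $j=1$, take a largest class of any admissible $k$-colouring. Assume from now on that the sets have been found for some $j<k$.

\subsection{A cycle obtained by permuting colours}
The cycle below is a cubical version of the fundamental cycle of the $j\times(j+1)$ chessboard complex. The computation of its degree is familiar from coloured Tverberg theory \cite{BMZ,VZ}.

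For $a\in[j]$, consider the product of the stars belonging to the vertices of $V_a$. Let $o_a$ be its vertex at which $V_a$ is uncoloured, and let $u_{a,c}$ be its vertex at which all of $V_a$ has colour $c$. Choose a one-chain $p_{a,c}$ in this product with boundary $u_{a,c}-o_a$.

For an injection $\tau:[j]\to[j+1]$, let $\sgn\tau$ be the sign of the permutation obtained by appending the unused colour. For a partial injection $\sigma$ from $[j]$ to $[j+1]$, define a chain of dimension $j-\abs\sigma$ in $\cX$ by
\[
 z_\sigma=\sum_{\tau\supseteq\sigma}(\sgn\tau)\,y_1\times\cdots\times y_j,
 \qquad
 y_a=\begin{cases}u_{a,\tau(a)},&a\in\dom\sigma,\\ p_{a,\tau(a)},&a\notin\dom\sigma.\end{cases}
\]
The vertices outside $V_1\cup\cdots\cup V_j$ stay uncoloured. In the boundary of $z_\sigma$, the terms containing $o_a$ cancel in pairs: exchanging $\tau(a)$ with the unused colour reverses the sign and changes no other factor. Thus, for $\abs\sigma<j$,
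\begin{equation}\label{eq:chess}
 \partial z_\sigma=\sum_{(a,c)}(-1)^{\abs{[a-1]\setminus\dom\sigma}}\,z_{\sigma\cup\{(a,c)\}},
\end{equation}
where the sum runs over the extensions of $\sigma$ by one pair. For a full injection $\tau$, the augmentation of $z_\tau$ is $\sgn\tau$.

For each nonempty $\sigma$, introduce a formal generator $b_\sigma$ of dimension $j-\abs\sigma$, with these same rules for boundary and augmentation. The signs give $\partial^2=0$. Set $\mu(b_\sigma)_{\sigma(a)}=\abs{V_a}$ for $a\in\dom\sigma$, and let its other coordinates be zero. This defines a weighted complex $B$. At every vertex of every cube of $z_\sigma$, the class of colour $\sigma(a)$ is exactly $V_a$. Therefore $\chi(b_\sigma)=\varphi(z_\sigma)$ defines a monotone chain map $\chi:B\to D$, where $D$ and $\varphi$ come from Lemma~\ref{lem:cancel}.

Let $D^+$ be the mapping cylinder of $\chi$. Explicitly, its generators are those of $D$, those of $B$, and a copy $b'$ of each generator $b$ of $B$. The copy has the same weight, dimension one higher, and boundary
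\[
 \partial b'=b-\chi(b)-(\partial b)'.
\]
The last term is omitted when $b$ has dimension zero. Then $D^+$ is a weighted complex. The chain
\[
 z=\sum_{a\in[j]}\ \sum_{c\in[j+1]}(-1)^{a-1}b_{\{(a,c)\}}
\]
is a cycle of dimension $j-1$ in $B$. By \eqref{eq:chess}, we have $\chi(z)=\partial\varphi(z_\varnothing)$. So in $D^+$,
\begin{equation}\label{eq:bounds}
 z=\partial\bigl(z'+\varphi(z_\varnothing)\bigr).
\end{equation}

\subsection{The labelling}
We label the generators of $D^+$ so that
\begin{equation}\label{eq:legal}
 \mu(g)_{\ell(g)}\geq\theta_i\qquad\text{whenever $g$ has dimension $i$.}
\end{equation}
For a generator of $D$, choose a largest coordinate of its weight and use Lemma~\ref{lem:cancel}. Give $b_\sigma$ and $b'_\sigma$ the label $\sigma(a)$, where $a=\min\dom\sigma$. Since $a-1\leq j-\abs\sigma$, condition \eqref{eq:legal} for these two generators follows from \eqref{eq:induction}.

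We compute $f(z)$. A flag in its expansion, read from the top, builds an injection $\tau$ one pair at a time. Its labels are distinct exactly when the minimum of the domain decreases at every step. The elements of $[j]$ must therefore be added in the order $j,j-1,\ldots,1$. For this order, the signs in \eqref{eq:chess} do not depend on $\tau$. Hence
\[
 f(z)=\pm\sum_\tau(\sgn\tau)\,e_{\tau(1)}\wedge\cdots\wedge e_{\tau(j)}.
\]
The coefficient of $e_1\wedge\cdots\wedge e_j$ is $\pm j!$, which is nonzero.

By \eqref{eq:bounds} and Lemma~\ref{lem:sperner}, there is a flag $g_0,\ldots,g_j$ with distinct labels. From \eqref{eq:flag} and \eqref{eq:legal} we get
\[
 \mu(g_0)_{\ell(g_i)}\geq\theta_i\qquad(0\leq i\leq j).
\]
The generator $g_0$ is a vertex of $\cX$ or one of the $b_\tau$. In either case, the coordinates of $\mu(g_0)$ are the sizes of disjoint admissible sets. This proves \eqref{eq:induction} for $j+1$ and completes the proof of \eqref{eq:main}.

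\subsection{Sharpness}
Let $k\geq3$. Choose $a\in\{2k-2,2k-1\}$ not divisible by three. The graph $K_{a,3k-a}$ has $3k$ vertices and maximum degree at most $2k-1$. An admissible set of three vertices lies in one side, so the $k$ classes cannot all have size three. Thus $n_k\leq2=\lfloor(n+1)/k\rfloor-1$. For $k=2$, the Petersen graph has no admissible bisection \cite{BL}, and again the bound is attained.

Every admissible $k$-colouring of $K_{2k}$ uses each colour exactly twice. Adding disjoint copies of $K_{2k}$ therefore gives infinitely many examples. This completes the proof of Theorem~\ref{thm:main}.

\section{A prime-power number of colours}\label{sec:prime}
Let $k=p^a$, identify the colours with $\Gamma=(\Z/p\Z)^a$, and take $\F=\F_p$. We use the fact underlying the topological Tverberg theorem for prime powers \cite{Oza,Sar}: the Euler class of the reduced real regular representation of $\Gamma$ is nonzero in $H^{k-1}(\Gamma;\F_p)$. The sphere of this representation is the boundary of the simplex on $\Gamma$. So, up to sign, this is the class of the exact sequence of $\F_p\Gamma$-modules
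\begin{equation}\label{eq:euler}
 0\to\Lambda^k\to\Lambda^{k-1}\to\cdots\to\Lambda^1\to\F_p\to0.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:prime}]
If $n\leq2k$, every equitable colouring is admissible. Assume $n>2k$. The cubes $[\alpha,\beta]$ with $\alpha\ne\varnothing$ are those with $\mu\ne0$. They form a subcomplex $\cX'$ that is a union of strata. By Theorem~\ref{thm:stratum}, the omitted strata have no homology in dimensions at most $k$. Since $\cX$ is contractible, the reduced homology of $\cX'$ vanishes in dimensions below $k$.

The group $\Gamma$ acts freely on the cubes of $\cX'$, and hence on its strata. The strata in one orbit have equal rank, so no boundary term passes between two of them. We may therefore carry out the cancellations of Lemma~\ref{lem:cancel} on $C_*(\cX')$ one orbit at a time. In dimensions at most $k$, the resulting complex is the beginning of a free resolution of $\F_p$ over $\F_p\Gamma$.

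Label each generator by a largest coordinate of its weight, making the choices equivariantly. Then $f$ is an equivariant chain map to \eqref{eq:euler}. Its component in dimension $k-1$ represents the class of that sequence, so it is nonzero. Lemma~\ref{lem:sperner} gives a flag $g_0,\ldots,g_{k-1}$ with distinct labels. Since $\abs{\mu(g_0)}\geq n$, the vertex $g_0$ is an admissible colouring of all of $G$. Let $n_1\geq\cdots\geq n_k$ be its class sizes.

Fix $1\leq i<k$. Among $g_0,\ldots,g_i$, some $g_h$ is labelled by a class of size at most $n_{i+1}$. By the labelling rule and \eqref{eq:flag}, every coordinate of $\mu(g_h)$ is at most $n_{i+1}$. Also $\mu(g_h)\leq\mu(g_0)$ and $\abs{\mu(g_h)}\geq n-2i$. Therefore
\begin{equation}\label{eq:cluster}
 \sum_{c=1}^i c\,(n_c-n_{c+1})=\sum_{c=1}^i(n_c-n_{i+1})\leq2i.
\end{equation}
The case $i=k-1$ gives the bound on $n_k$.

Put $r=n_1-n_k$, and suppose $r\geq1$. List each index $c$ exactly $n_c-n_{c+1}$ times, as $c_1\leq\cdots\leq c_r$, and let $s_h=c_1+\cdots+c_h$. By \eqref{eq:cluster}, we have $s_h\leq2c_h$, which is equivalent to $s_h\geq2s_{h-1}$. Thus $2^{r-1}\leq s_r\leq2(k-1)$, as required.
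\end{proof}

\section{Large monochromatic degree}\label{sec:large}
A colouring $x:V(G)\to\{-1,1\}$ is \emph{external} if $x(v)\sum_{u\in N(v)}x(u)\leq0$ for every vertex $v$. In a $(2t+1)$-regular graph this means monochromatic degree at most $t$. To prove Theorem~\ref{thm:large}, we first build a weighted network in which a heavy node must take an extreme value. We then replace its nodes by sets of vertices, and node values by average colours.

\subsection{A network with a forced output}
Fix $\lambda=2^{10}$, $\varepsilon=2^{-12}$ and $\eta=\varepsilon/2$. A \emph{network} is a finite set of nodes with symmetric real weights $w_{ij}$, loops being allowed. Each node is either a \emph{switch} or an \emph{ordinary} node with a scale $s(i)>0$. A state assigns a value $m_i\in[-1,1]$ to each node, and the \emph{field} at $i$ is $h_i=\sum_jw_{ij}m_j$. A state is \emph{stable} if:
\begin{enumerate}
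\item[(S1)] every ordinary node with $\abs{h_i}>\eta s(i)$ has $m_i=\sgn h_i$;
\item[(S2)] every switch has $m_i=\pm1$ and $m_i\sum_{j:\,w_{ij}\ne0}m_j\geq-1/2$.
\end{enumerate}
The negative of a stable state is stable. We use the name of a node also for its value.

For an integer $r\geq0$, a \emph{stage} of scale $s=2^r$ is defined as follows. Put $L=1+\lfloor r/10\rfloor$ and $s_i=s\lambda^{-i}$. Take ordinary nodes $A_i,B_i$ for $0\leq i\leq L$ and $P_i$ for $0\leq i<L$, of scale $s_i$. Add an ordinary node $U$ of scale $s$, an ordinary node $P'$ of scale $2s$, and one switch, denoted both by $A_{L+1}$ and by $B_{L+1}$. The \emph{input} is $P_0$ and the \emph{output} is $P'$. The first group of weights is
\[
\begin{aligned}
 w(A_i,B_i)=w(A_i,A_{i+1})=w(B_i,B_{i+1})&=s_i &&(0\leq i\leq L),\\
 w(P_{i-1},P_i)&=s_{i-1} &&(1\leq i<L),\\
 w(P_{i-1},A_i)=-w(P_{i-1},B_i)&=s_{i-1}-(2-2\varepsilon)s_i &&(1\leq i\leq L),\\
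 w(P_0,A_0)=-w(P_0,B_0)&=-(2-2\varepsilon)s.
\end{aligned}
\]
The second group is
\[
\begin{gathered}
 w(U,A_0)=w(U,B_0)=80s,\qquad w(P',A_0)=w(P',B_0)=20s,\\
 w(U,U)=-80s,\qquad w(U,P')=-20s,\qquad w(P',P')=-5s.
\end{gathered}
\]
The weights at the input have total absolute value at most $7s$.

\begin{lemma}\label{lem:stage}
Suppose that a stage is attached to the rest of a network only at $P_0$ and $P'$, and that the additional weights at $P'$ have total absolute value at most $14s$. In every stable state with $\abs{P_0}=1$, we have $\abs{P'}=1$.
\end{lemma}
\begin{proof}
We may assume $P_0=1$. For $1\leq i<L$, the weight joining $P_i$ to $P_{i-1}$ is $\lambda s_i$, and the other weights at $P_i$ have total absolute value at most $3s_i$. So all the $P_i$ equal $1$.

Put $Z=U+P'/4$ and $\delta=A_0+B_0-Z$. The second group of weights contributes $80s\delta$ to the field at $U$, $20s\delta$ at $P'$, and $80sZ$ at each of $A_0,B_0$.

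Suppose that $80\abs\delta>\eta$. Then $U=\sgn\delta$ and $UZ\geq3/4$. The first group contributes at most $4s$ in absolute value at $A_0$ and at $B_0$, so $A_0=B_0=U$. It follows that $\abs\delta\geq3/4$. The field at $P'$ then has absolute value at least $15s-14s$, and $\abs{P'}=1$.

It remains to exclude the case $80\abs\delta\leq\eta$. Since $\abs Z\leq5/4$, it is enough to show that in this case $\abs{A_0+B_0}=2$. Put $a_i=(1+A_i)/2$ and $b_i=(1-B_i)/2$. These numbers lie in $[0,1]$, and $\{a_{L+1},b_{L+1}\}=\{0,1\}$. Define
\[
 F_i=a_{i+1}-1+\varepsilon-b_i+
 \begin{cases}80(a_0-b_0),&i=0,\\ \lambda a_{i-1},&1\leq i\leq L,\end{cases}
\]
and define $F_i^*$ by exchanging $a$ and $b$. Substitution shows that the fields at $A_i$ and $B_i$ are $2s_iF_i$ and $-2s_iF_i^*$, with an error of at most $\eta s$ when $i=0$. By (S1), for $0\leq i\leq L$,
\begin{equation}\label{eq:ladder}
 a_i>0\ \Longrightarrow\ F_i\geq-\varepsilon/2,\qquad
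 a_i<1\ \Longrightarrow\ F_i\leq\varepsilon/2.
\end{equation}
The same holds for $b_i$ and $F_i^*$. In particular, $a_{i-1}\geq3/\lambda$ forces $a_i=1$ for $1\leq i\leq L$.

We claim that if $i\leq L$ is the least index with $a_i>0$, then $a_{i+1}\geq1/2$. If $i=0$ and $a_0\geq3/\lambda$, then $a_1=1$. In every other case the last term of $F_i$ is at most $1/4$, and the claim follows from \eqref{eq:ladder}. Consequently $a_l\geq1/2$ for all $i<l\leq L$. The same statements hold for $b$.

Suppose that both $(a_0,\ldots,a_L)$ and $(b_0,\ldots,b_L)$ are nonzero, with first nonzero entries at $i$ and $j$. By symmetry, assume $i\leq j$, and assume $a_0\geq b_0$ if $j=0$. The last term of $F_j^*$ is then nonpositive, so \eqref{eq:ladder} gives $a_j\leq3\varepsilon/2$. By the claim, $i=j$ and $a_{j+1},b_{j+1}\geq1/2$. The last inequalities imply $j<L$. But now
\[
 F_{j+1}\leq\varepsilon-\tfrac12+\tfrac32\lambda\varepsilon=\varepsilon-\tfrac18,
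\]
contrary to \eqref{eq:ladder}.

We may therefore assume $b_0=\cdots=b_L=0$. Suppose that the switch has value $-1$, so $a_{L+1}=0$ and $b_{L+1}=1$. Then $F_L^*=\varepsilon-a_L\leq\varepsilon/2$, and $a_L>0$. By the claim, $L$ is not the first such index, and hence $a_L\geq1/2$. This gives $A_L+B_L\geq1$, contradicting (S2). So $a_{L+1}=1$. Whenever $a_{i+1}=1$ we have $F_i\geq\varepsilon$, and \eqref{eq:ladder} yields $a_L=\cdots=a_0=1$. Thus $A_0=B_0=1$.
\end{proof}

Join stages of scales $1,2,\ldots,2^{N-1}$, identifying the output of each with the input of the next. Attach one more switch to the first input, with weight $8$. In a stable state that input equals this switch. By Lemma~\ref{lem:stage}, the final output $O$, of scale $2^N$, satisfies
\begin{equation}\label{eq:output}
 \abs{m_O}=1\quad\text{in every stable state.}
\end{equation}

The following bounds hold with constants independent of $N$. Each node has $O(1)$ neighbours, and $\sum_j\abs{w_{ij}}\leq Cs(i)$ for ordinary $i$. The ratios $w_{ij}/s(i)$ lie in a fixed finite set of dyadic rationals. The scales are powers of two, are at least $1/\lambda$, and have sum $O(2^N)$. Adjacent ordinary nodes have scales within a factor $\lambda$. Each switch has one or two neighbours, of a common scale at most one, and its weights are positive.

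\subsection{From the network to a regular graph}
Put $\xi=\eta/(2C+1)$ and fix an integer $K\geq(2C+1)/\xi$. Let $d$ be a large power of two, and let $q\geq d$ be a power of two that is large in terms of $d$. Neither depends on $N$.

For each ordinary node $i$, take two classes $V_i^+,V_i^-$ of $qs(i)$ vertices. Each vertex of $V_i^\pm$ receives $Kd$ neighbours in $V_i^+$ and $Kd$ in $V_i^-$. For each ordinary node $j$, it receives a further $d\abs{w_{ij}}/s(i)$ neighbours. These lie in $V_j^\mp$ if $w_{ij}>0$, and in $V_j^\pm$ if $w_{ij}<0$.

We realize these degrees by expanders. By Friedman's theorem \cite{Fried}, for fixed $r\geq3$ and every large even $g$ there is a simple $r$-regular graph on $g$ vertices whose nontrivial eigenvalues have absolute value at most $3\sqrt r$. Inside a class, use such a graph. Between two classes, split the larger into parts of the size of the smaller. Join each part to the smaller class by the bipartite double cover of such a graph. Every block of the adjacency matrix then differs from the constant matrix with the same row sums by a matrix of norm $O(\sqrt d)$.

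Represent a switch $i$ by an independent set of $2dw_{ij}/s(j)$ vertices, where $j$ is any neighbour of $i$. Join this set completely to $V_j^+$ for each neighbour $j$, and to one new vertex. Its vertices have a common neighbourhood of odd size, so they all have the same colour in an external colouring.

So far there are at most $C'\abs{V_O^+}$ vertices, for an absolute integer constant $C'$. Attach $8C'$ \emph{output leaves} to each vertex of $V_O^+$. Then attach one leaf to every vertex of even degree. The resulting graph $G_N$ is connected, all its degrees are odd, and its maximum degree is bounded independently of $N$.

\begin{lemma}\label{lem:realize}
In every external colouring of $G_N$, the class sizes differ by at least $\abs{V(G_N)}/5$.
\end{lemma}
\begin{proof}
Let $x_i^\pm$ be the average colour on $V_i^\pm$, and put $m_i=(x_i^+-x_i^-)/2$. For a switch $i$, let $m_i$ be minus the colour of its independent set. Let $h_i$ be the field of this state.

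Let $dy_i^\pm$ be the average, over $v\in V_i^\pm$, of the sum of the colours of the non-leaf neighbours of $v$. The prescribed degrees give
\begin{equation}\label{eq:average}
 \abs{y_i^\pm-K(x_i^++x_i^-)}\leq2C,\qquad y_i^--y_i^+=2h_i/s(i).
\end{equation}
By the spectral bound, the full neighbour sums on $V_i^\pm$ differ from $dy_i^\pm$ with mean square $O(d)$. If $y_i^\pm\geq\xi$, each vertex of colour $1$ deviates by at least $\xi d$. The proportion of such vertices is then $O(1/d)$. So for large $d$,
\begin{equation}\label{eq:majority}
 y_i^\pm\geq\xi\ \Longrightarrow\ x_i^\pm\leq-1+\xi,\qquad
 y_i^\pm\leq-\xi\ \Longrightarrow\ x_i^\pm\geq1-\xi.
\end{equation}

If $x_i^++x_i^->\xi$, then both $y_i^\pm$ exceed $1$ by \eqref{eq:average}. Both $x_i^\pm$ are then negative by \eqref{eq:majority}, which is absurd. By symmetry, $\abs{x_i^++x_i^-}\leq\xi$. If $h_i\geq\xi s(i)$, then $y_i^-\geq\xi$ or $y_i^+\leq-\xi$. Either alternative gives $m_i\geq1-2\xi$. The analogous statement holds for negative fields.

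Round each $m_i$ lying within $2\xi$ of $\pm1$ to that value. The field at an ordinary node changes by at most $2C\xi s(i)$, so the rounded state satisfies (S1). Its value at $j$ differs from $x_j^+$ by at most $3\xi$. The external condition at a switch $i$ gives $m_i\sum_jx_j^+\geq-\lambda/q$, summed over its neighbours $j$. Hence (S2) holds as well.

Now \eqref{eq:output} gives $\abs{x_O^+}\geq1/2$. Each leaf has the colour opposite to its neighbour. So the colours of the $8C'\abs{V_O^+}$ output leaves have sum at least $4C'\abs{V_O^+}$ in absolute value. There are at most $2C'\abs{V_O^+}$ other vertices, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Choose $t_0\geq3$ such that every $G_N$ has maximum degree at most $2t_0+1$, and let $t\geq t_0$. We use the higher-degree form of a gadget from \cite{EMT}. Delete an edge $ab$ from $K_{2t+1,2t+1}$, and join both $a$ and $b$ to a vertex $v$ of $G_N$. This raises the degree of $v$ by two. Attach such gadgets until the graph is $(2t+1)$-regular. Its order is at most $5t^2\abs{V(G_N)}$.

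Consider an external colouring of this graph. In a gadget, the $2t$ other vertices on the side of $a$ have a common neighbourhood of odd size, so they share a colour. They force the opposite colour on the whole side of $b$, which in turn forces their colour on $a$. Thus the gadget is balanced, and $a,b$ have opposite colours. The restriction to $G_N$ is therefore external and has the same imbalance. Lemma~\ref{lem:realize} completes the proof.
\end{proof}

\end{document}
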